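\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\def\bbZ{\mathbb{Z}}\def\bbC{\mathbb{C}}\def\bbF{\mathbb{F}}\def\bbK{\mathbb{K}}
\def\bbT{\mathbb{T}}\def\bbH{\mathbb{H}}\def\bfq{\mathbf{q}}\def\bfG{\mathbf{G}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}
\def\hG{\widehat{\mathbf{G}}}\def\hT{\widehat{\mathbf{T}}}\def\hB{\widehat{\mathbf{B}}}
\def\hM{\widehat{\mathbf{M}}}\def\hg{\widehat{\mathfrak{g}}}
\def\lan{\langle}\def\ran{\rangle}\def\aff{\mathrm{aff}}
\DeclareMathOperator{\Sph}{Sph}\DeclareMathOperator{\Spr}{Spr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\St}{St}
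\DeclareMathOperator{\val}{val}

\swapnumbers
\newtheorem{Th}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Ex}[subsubsection]{Example}
\newtheorem{Pt}[subsubsection]{}

\title{\textbf{The Mod $p$ Spherical Map and\\ Kazhdan-Lusztig Decomposition Numbers\\ for Split Reductive Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pépin and Schmidt parametrized the simple mod $p$ modules of the pro-$p$ Iwahori-Hecke algebra of $GL_2$ by the fibres of a spherical module over the dual Vinberg monoid. We determine the semisimplified spherical map for every split reductive group and every $p$. Its multiplicities count Weyl group elements with a given cyclic descent set, and we find exactly where its values are simple. More generally, we compute the reduction mod $p$ of every integral Hecke module. For the standard modules of Kazhdan and Lusztig, the answer is given by a Springer representation of a Levi subgroup of the dual group. We also determine when the generic algebra acts on its Bernstein subalgebra as it does for $GL_2$.
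\end{abstract}

\tableofcontents

\section{Introduction}

Fix a split connected reductive group $\bfG$ over a non-archimedean local field $F$ whose residue field has $q$ elements and characteristic $p$. Write $\hT\subset\hG$ for the dual torus and the dual group, $W_0$ for the Weyl group, and $k=\overline{\bbF}_q$. In characteristic zero, Kazhdan-Lusztig \cite{KL87} and Ginzburg \cite{CG97} obtain the simple Iwahori-Hecke modules from \emph{standard modules}, which live on the $K$-theory of the Springer fibres of $\hG$. Over $k$ one studies the pro-$p$ Iwahori-Hecke algebra $\cH_k$. It is the fibre at $\bfq=0$ of the generic algebra $\cH(\bfq)$ of Vignéras \cite{V16}.

\vskip5pt

For $GL_2$, Pépin and Schmidt \cite{PS} let $\cH(\bfq)$ act on its Bernstein subalgebra, and they identify the spectrum of the center of $\cH_k$ with a quotient $V^{(1)}_{\hT,0}/W_0$ of the special fibre of the toral Vinberg monoid. Their Theorem E describes the fibres of this spherical module. The fibres are simple away from certain parabolas, where they consist of two characters. Each simple module occurs exactly once, and the supersingular ones lie over the singular points and the branch points. The generic Satake and Bernstein isomorphisms are now known for all split groups \cite{Z20,CHS,S26}. The introduction of \cite{S26} proposes to study the Jordan-Hölder factors of the fibres in higher rank, and notes the lack of a spherical representation for $GL_n$.

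\vskip5pt

This paper treats all split groups. Let $R\subset\Lambda=X^*(\hT)$ be the roots of $\hG$, with basis $\Delta$. The characters of the finite torus form a subgroup $\bbT^\vee\subset\hT$, and $\cH(\bfq)$ has one component $\cH^\gamma(\bfq)$ for each orbit $\gamma=W_0\sigma\subset\bbT^\vee$. After adjoining $v=\bfq^{1/2}$, there is a natural faithful \emph{spherical module} $\cM$ of rank $|W_0|$ over the center (\ref{spherical}). The first result says that the Bernstein subalgebra $\cA^\gamma_-(\bfq)$ itself can rarely play this role.

\vskip5pt

\noindent{\bf Theorem A.} (cf. \ref{criterion}) {\it The action of $\cA_-^\gamma(\bfq)$ on itself extends to $\cH^\gamma(\bfq)$ if and only if, for every root $\alpha$ with $\alpha(\sigma)\neq1$, some translation $\lambda\in\Lambda$ of length one satisfies $\lan\lambda,\alpha^\vee\ran=1$. For $GL_m$ with $m\geq3$, this means $|\gamma|=1$.}

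\vskip5pt

The fibres of $\cM$ may jump in dimension. However, all flat limits of its general fibres at a point $x\in(V^{(1)}_{\hT,0}/W_0)(k)$ have the same semisimplification $\Sph(x)$, of dimension $|W_0|$ (\ref{sphmap}). For $GL_2$ this is the semisimplified spherical map of \cite{PS}.

A point $x$ is given by a subset $J\subset\Delta$, an element $\sigma\in\bbT^\vee$ modulo $W_J$, and a character $\zeta$ of the lattice $\Lambda_J$ orthogonal to $J$. Put
$$\Delta(x)=\{\alpha\in\Delta\cap\Lambda_J:\ \alpha(\sigma)=1,\ \zeta(\alpha)=1\}.$$
Let $S_J^\aff$ be the affine diagram of the Levi subgroup attached to $J$, let $\alpha_r$ be the root of a node $r$, and let $\Omega_J$ be the group of elements of length zero. A \emph{type} is a pair $\delta=(\chi,D)$, where $\chi\in\bbT^\vee$ and $D\subset S_J^\aff$ satisfy $\alpha_r(\chi)=1$ for $r\in D$. Its stabilizer in $\Omega_J$ is $\Omega_\delta$. The classification of Ollivier, Vignéras and Abe \cite{O14,V17,A19a}, which we use as an input, labels the simple $\cH_k$-modules as $L(x,Q,\delta,\psi)$. Here $Q\subset\Delta(x)$, the type $\delta$ is supersingular, and the character $\psi$ of $\Omega_\delta$ extends $\zeta$ (\ref{abe}). To $w\in W_J$ we attach the type
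$$\delta(w)=\big(w\sigma,\ \{r\in S_J^\aff:\ \alpha_r(w\sigma)=1,\ w^{-1}\alpha_r>0\}\big).$$
The following is the general form of \cite[Theorem E]{PS}.

\vskip5pt

\noindent{\bf Theorem B.} (cf. \ref{mult}, \ref{simple}, \ref{branches}, \ref{fibres}) {\it Let $x=(J,\sigma,\zeta)$.
\begin{itemize}
\item[(i)] The constituents of $\Sph(x)$ are exactly the modules $L(x,Q,\delta,\psi)$, and
$$[\Sph(x):L(x,Q,\delta,\psi)]=\frac{\#\{w\in W_J:\delta(w)=\delta\}}{\#\Hom(\Omega_\delta/\Lambda_J,k^\times)}.$$
\item[(ii)] $\Sph(x)$ is simple if and only if $\Delta(x)=\emptyset$, the roots in $J$ are pairwise orthogonal, and their coroots define a surjection $\Lambda\to\bbZ^J$.
\item[(iii)] Let $b(x)$ be the number of irreducible components through $x$, and $i(x)$ the order of an inertia group above $x$. Then $b(x)i(x)=|W_J|$. Thus $\Sph(x)$ is supersingular if and only if $b(x)i(x)=|W_0|$.
\item[(iv)] If $\bfG$ has connected center, the fibre of $\cM$ at $x$ has semisimplification $\Sph(x)^{\oplus b(x)}$.
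\end{itemize}}

The module $\Sph(x)$ is the reduction of a principal series, which corresponds to the nilpotent element $0$. We deduce (i) from a formula for the reduction $\overline V$ of an arbitrary finite dimensional Hecke module $V$ over $\overline{\mathbb Q}_p$ whose central character $(\sigma,s)$ is an integral point of the Vinberg monoid. Let $x$ be the reduction of this point. We define a subset $\Theta\subset\Delta(x)$ and, for $Q\subset\Theta$, a sum of weight spaces $V^Q\subset V$ on which the Hecke algebra of the Levi subgroup acts. An explicit alternating sum of parahoric invariants (\ref{Xi}) then gives a virtual representation $\Xi_\delta(V^Q)$ of $\Omega_\delta$.

\vskip5pt

\noindent{\bf Theorem C.} (cf. \ref{decomp}) {\it One has $[\overline V:L(x,Q,\delta,\psi)]=[\overline{\Xi_\delta(V^{Q\cap\Theta})}:\psi]$.}

\vskip5pt

For a standard module $M(\sigma,s,n,\rho)$ this can be evaluated on the dual side. The nilpotent element splits as $n=n_J+\sum_{\alpha\in Q(n)}n_\alpha$, where $n_J$ lies in the Levi subalgebra and $Q(n)\subset\Theta$. Let $\Spr$ be the affine Springer representation of the Levi subgroup attached to the parameter (\ref{springer}).

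\vskip5pt

\noindent{\bf Theorem D.} (cf. \ref{KLmult}) {\it The multiplicity of $L(x,Q,\delta,\psi)$ in the reduction of $M(\sigma,s,n,\rho)$ is zero unless $Q\supset Q(n)$, and then it is $[\overline{\Xi_\delta(\Spr)}:\psi]$. For $\delta=(\chi,D)$ with $\Omega_\delta=\Lambda_J$, this number is
$$\sum_{D'}(-1)^{|D'\setminus D|}\dim(\varepsilon_\chi\Spr)^{W_{D'}},$$
summed over the types $(\chi,D')$ such that $D'\supset D$ generates a finite group $W_{D'}$.}

\vskip5pt

For modules induced from characters, we also give a formula without signs (\ref{induced}). We do not treat non-split groups, and we determine composition factors but not extensions. If the center is disconnected, then at the points where $\cM$ is not locally free we obtain the constituents of its fibre, but only a lower bound for their multiplicities.

\vskip5pt

The proofs have two steps. The position of the valuation of $s$ in the permutohedron forces a Hodge-Newton decomposition of the parameter, which reduces the problem to supersingular points. There, the multiplicities are detected by parahoric idempotents. These are defined both at $\bfq=0$ and at $\bfq=1$, so one can pass from the first value to the second.

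The closest earlier results are those of Vignéras on integral modules \cite{V06}, of Ollivier on $GL_3$ \cite{O06}, and of Herzig-Kozio{\l}-Vignéras on reductions of certain discrete series \cite{HKV}. Our first step adapts Lusztig's reduction argument \cite[\S8]{L89}; its counterpart over $k$ is Abe's computation of the adjoints of induction \cite{A19b}. The second is related to the character formulas of He-Nie \cite{HN} and to Reeder's computation of parahoric restrictions at $\bfq=1$ \cite{R00}. Cyclic descents in Weyl groups are due to Cellini \cite{C95}. For symmetric groups, the alternating sum appears in Adin-Reiner-Roichman \cite{ARR}.

\vskip5pt

{\it Notation:} We put $\bbK=\overline{\mathbb Q}_p$, with valuation ring $\cO$, residue field $k$ and $\val(q)=1$, and we fix an isomorphism $\bbK\simeq\bbC$. Modules are left modules. Results quoted for right modules are transported by $g\mapsto g^{-1}$.

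\section{The pro-$p$ Iwahori-Hecke algebra}

\subsection{The generic algebra and its components}

\begin{Pt}
Let $\rho^\vee$ be the half sum of the positive coroots. The group $W=\Lambda\rtimes W_0$ has the length function $\ell$ and the simple reflections $S^\aff$ defined by the alcove $0<\lan\cdot,\alpha^\vee\ran<1$, $\alpha\in R^+$. For a translation $t_\lambda$ one has $\ell(t_\lambda)=\max_{w\in W_0}\lan\lambda,2w\rho^\vee\ran$. For $r\in S^\aff$, let $\alpha_r$ be the root whose coroot is the linear part of the simple affine root of $r$. The reflection in $\alpha\in\Delta$ is $r_\alpha$.

A subset $J\subset\Delta$ defines a Levi subgroup $\hM_J\subset\hG$, with corresponding objects $R_J$, $W_J\subset W_0$, $\rho_J^\vee$, $\ell_J$ and $S_J^\aff$. Let $w_J$ be the longest element of $W_J$. The elements of length zero in $\Lambda\rtimes W_J$ form an abelian group $\Omega_J\simeq\Lambda/\bbZ J$, and $\Omega_J\cap\Lambda=\Lambda_J$.

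A generator of $\bbF_q^\times$ identifies the character group $\bbT^\vee$ of $\bbT=\Lambda\otimes\bbF_q^\times$ with the $(q-1)$-torsion of $\hT(\bbK)$. For $\chi\in\bbT^\vee$ put $R_\chi=\{\alpha\in R:\alpha(\chi)=1\}$.
\end{Pt}

\begin{Def}
The algebra $\cH(\bfq)$ is free over $\bbZ[\bfq]$ with basis $T_w\varepsilon_\chi$, for $w\in W$ and $\chi\in\bbT^\vee$. The $\varepsilon_\chi$ are orthogonal idempotents with sum $1$, and
$$T_w\varepsilon_\chi=\varepsilon_{w\chi}T_w,\qquad T_wT_y=T_{wy}\ \text{ if the lengths add},\qquad T_r^2=\bfq+(\bfq-1)e_{\alpha_r}T_r,$$
where $r\in S^\aff$ and $e_\alpha=\sum_{\alpha(\chi)=1}\varepsilon_\chi$. Put $\cH=\cH(\bfq)\otimes\bbZ[v]$ with $v^2=\bfq$. We write $\cH_\cO$ and $\cH_\bbK$ for the specializations at $v=\sqrt q$, and $\cH_k$ for the one at $v=0$. A superscript $\gamma$ denotes the factor cut out by $\sum_{\chi\in\gamma}\varepsilon_\chi$. The algebra of the Levi subgroup is $\cH_J$.
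\end{Def}

\begin{Lem}
Over $\tilde\bbZ=\bbZ[\frac1{q-1},\mu_{2(q-1)}]$, the algebra $\cH(\bfq)$ becomes the generic pro-$p$ Iwahori-Hecke algebra, compatibly with passage to Levi subgroups.
\end{Lem}

\begin{proof}
The latter algebra \cite{V16} has a basis indexed by an extension $W^{(1)}$ of $W$ by $\bbT$. If $\dot r$ lifts $r\in S^\aff$ in the corresponding $SL_2$, the quadratic relation is $T_{\dot r}^2=\bfq T_{\dot r^2}+(\bfq-1)e_{\alpha_r}T_{\dot r}$. (We interpolate the integer $q-1$ by $\bfq-1$, as in \cite[\S4]{PS}.)

For the characters $\eta$ of $\bbF_q^\times$, choose units $g(\eta)\in\tilde\bbZ$ with $g(1)=1$ and $g(\eta)g(\eta^{-1})=\eta(-1)$. Let $\varpi$ be a uniformizer and $\dot w$ the Tits lift of $w\in W_0$. In $\tilde\bbZ[W^{(1)}]$ set
$$(t_\lambda w)'=\lambda(\varpi^{-1})\,\dot w\sum_\chi\varepsilon_\chi\prod_{\beta>0,\ w\beta<0}g(\chi\circ\beta).$$
This respects reduced products in $W_0$, and $(r_\alpha')^2=1$ because $\dot r_\alpha^2=\alpha(-1)$. Hence $w\mapsto w'$ is a homomorphism on $W$. For a reflection $r$ with root $\alpha$ we have $r'e_\alpha=\dot re_\alpha$. Indeed, this is clear for the simple reflections of $W_0$, and it is preserved by conjugation and by multiplication by $t_\alpha$. So the elements $T_{w'}$, defined by linearity, satisfy the required relations.
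\end{proof}

\subsection{The Bernstein presentation and Satake parameters}

Let $\lambda\mapsto\theta_\lambda\in\cH[v^{-1}]^\times$ be the homomorphism with $\theta_\lambda=v^{-\ell(t_\lambda)}T_{t_\lambda}$ for dominant $\lambda$. Put $E(\lambda)=v^{\ell(t_\lambda)}\theta_\lambda$.

\begin{Th}[Vignéras \cite{V14,V16}]\label{bernstein}
The elements $\theta_\lambda T_w\varepsilon_\chi$ with $w\in W_0$ form a basis of $\cH[v^{-1}]$, and for $\alpha\in\Delta$,
$$T_{r_\alpha}\theta_\lambda-\theta_{r_\alpha\lambda}T_{r_\alpha}=(\bfq-1)e_\alpha\frac{\theta_\lambda-\theta_{r_\alpha\lambda}}{1-\theta_{-\alpha}}.$$
The element $E(\lambda)$ lies in $\cH$ and equals $T_{t_\lambda}$ up to shorter terms. The $E(\lambda)\varepsilon_\chi$ span a commutative subalgebra $\cA$. The center of $\cH$ is $Z=\cA^{W_0}$, also after specialization, and $\cH$ is finite over $Z$.
\end{Th}

\begin{Pt}\label{points}
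The scheme $\Spec\cA_k$ is the special fibre $V^{(1)}_{\hT,0}$ of the extended toral Vinberg monoid \cite{PS,S26}. In $\cA_k$, the product $E(\lambda)E(\mu)$ is $E(\lambda+\mu)$ if $\lambda$ and $\mu$ lie in a common closed chamber, and is zero otherwise. Up to $W_0$, a character of $\cA_k$ is therefore of the form
$$\varepsilon_\sigma\mapsto1,\qquad E(\lambda)\mapsto\begin{cases}\zeta(\lambda)&\text{if $\lambda\in\Lambda_J$ is dominant,}\\0&\text{otherwise,}\end{cases}$$
with $\zeta\in\Hom(\Lambda_J,k^\times)$. Here $J$ and $\zeta$ are unique, and $\sigma$ is unique up to $W_J$. We call the resulting point $x=(J,\sigma,\zeta)$ of $\Spec Z_k$ a \emph{Satake parameter}.
\end{Pt}

\begin{Lem}\label{branches}
The irreducible components of $\Spec Z_k$ are indexed by $\bbT^\vee$, and $b(x)i(x)=|W_J|$.
\end{Lem}

\begin{proof}
The components of $\Spec\cA_k$ correspond to pairs formed by an element of $\bbT^\vee$ and a chamber, and $W_0$ permutes them freely. Those through the above character are the $(\sigma,w\Lambda^+)$ with $w\in W_J$, where $\Lambda^+$ is the dominant chamber. So $b(x)=|W_J\sigma|$. The stabilizer of the character is the stabilizer of $\sigma$ in $W_J$.
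\end{proof}

\begin{Pt}
A pair $(\sigma,s)\in\bbT^\vee\times\hT(\bbK)$ defines the character $\varepsilon_\sigma\mapsto1$, $\theta_\lambda\mapsto\lambda(s)$ of $\cA_\bbK$. It is \emph{integral} if it maps all $E(\lambda)$ into $\cO$. A finite dimensional $\cH_\bbK$-module $V$ \emph{has parameter} $(\sigma,s)$ if its generalized $\cA_\bbK$-weights lie in $W_0(\sigma,s)$. If the parameter is integral, each simple constituent of $V$ contains an $\cH_\cO$-stable lattice, because $\cH$ is finite over $Z$. Reducing these lattices gives a well-defined class $\overline V$ in the Grothendieck group of $\cH_k$.
\end{Pt}

\subsection{Parabolic induction and simple modules}

\begin{Pt}\label{induction}
The elements $T_{t_\lambda w}\varepsilon_\chi$ of $\cH_J$ with $\lan\lambda,\alpha^\vee\ran\geq0$ for all $\alpha\in R^+\setminus R_J$ span a subalgebra $\cH_J^+$. Sending them to the elements of the same name embeds $\cH_J^+$ in $\cH$. The functor $\Ind_JU=\cH\otimes_{\cH_J^+}U$ is exact. Over the coefficient ring, $\Ind_JU$ is a sum of $[W_0:W_J]$ copies of $U$ \cite{V15}.

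Let $Q\subset\Delta$ be orthogonal to $J$, and suppose that $e_\alpha$ and $T_{t_\alpha}$ act as $1$ on $U$ for all $\alpha\in Q$. Then $U$ extends to an $\cH_{J\cup Q}$-module $\ext_QU$, on which $T_{wy}$ acts as $\bfq^{\ell_{J\cup Q}(wy)-\ell_J(w)}T_w$ for $w\in\Lambda\rtimes W_J$ and $y\in W_Q$ \cite[\S3]{AHV}. Put
$$I_Q(U)=\Ind_{J\cup Q}\ext_QU.$$
This construction preserves lattices and commutes with reduction.

When $v$ is invertible, we regard $\cH_J$ as the subalgebra of $\cH$ generated by the $\theta_\lambda$, the $\varepsilon_\chi$ and the $T_{r_\alpha}$ with $\alpha\in J$. Set $\eta_Q=2w_Q\rho^\vee-2\rho_J^\vee$, a central cocharacter of $\hM_J$. Comparing the actions of dominant translations gives
\begin{equation}\label{IQ}
I_Q(U)=\cH\otimes_{\cH_{J\cup Q}}U,
\end{equation}
where on the right $T_{r_\alpha}$ acts on $U$ by $\bfq$ for $\alpha\in Q$, and the action of $\theta_\lambda$ on $U$ is multiplied by $v^{-\lan\lambda,\eta_Q\ran}$.
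\end{Pt}

\begin{Pt}
Fix $J$ and put $S_\chi=\{r\in S_J^\aff:\alpha_r\in R_\chi\}$. A \emph{type} is a pair $\delta=(\chi,D)$ with $D\subset S_\chi$. It is \emph{finite} if the group $W_D$ generated by $D$ is finite. It is \emph{supersingular} if both $D$ and $S_\chi\setminus D$ generate finite groups.

A type defines a character of the subalgebra of $\cH_{J,k}$ generated by the idempotents and the $T_r$, namely
$$\varepsilon_\chi\mapsto1,\qquad T_r\mapsto-1\ \text{ for }r\in S_\chi\setminus D,\qquad T_r\mapsto0\ \text{ otherwise}.$$
Given $\psi:\Omega_\delta\to k^\times$, extend this character by $T_\omega\mapsto\psi(\omega)$ for $\omega\in\Omega_\delta$, and let $\tau(\delta,\psi)$ be the induced $\cH_{J,k}$-module. It is the sum of its eigenspaces for the $\Omega_J$-conjugates of $\delta$, and the $\delta$-eigenspace is the line $\psi$.

A simple $\cH_{J,k}$-module is \emph{supersingular} if it is killed by the $W_J$-orbit sums of the elements $E(\lambda)\varepsilon_\chi$ of $\cH_J$ with $\lambda\notin\Lambda_J$.
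\end{Pt}

\begin{Th}[Ollivier, Vignéras, Abe]\label{abe}\leavevmode
\begin{itemize}
\item[(i)] The simple supersingular $\cH_{J,k}$-modules are the $\tau(\delta,\psi)$ with $\delta$ supersingular. The pair $(\delta,\psi)$ is unique up to $\Omega_J$.
\item[(ii)] Given such a pair, with $\delta=(\chi,D)$, put $x=(J,\chi,\psi|_{\Lambda_J})$. There are simple $\cH_k$-modules $L(x,Q,\delta,\psi)$, for $Q\subset\Delta(x)$, such that
$$[I_{Q'}(\tau(\delta,\psi))]=\sum_{Q'\subset Q\subset\Delta(x)}[L(x,Q,\delta,\psi)]\qquad\text{for all }Q'\subset\Delta(x).$$
As $J$, $Q$ and the $\Omega_J$-orbit of $(\delta,\psi)$ vary, each simple $\cH_k$-module is obtained once.
\end{itemize}
\end{Th}

Part (i) is proved in \cite{O14,V17}. Part (ii) is \cite[Theorem 1.1 and \S4]{A19a}; the translation to the induction functor used here is in \cite[\S4]{AHV}.

\section{The generic spherical representation}

\subsection{The spherical module}

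\begin{Pt}
For $w\in W_0$, let $\ell_\chi(w)$ be the number of positive roots in $R_\chi$ which $w$ makes negative. The subalgebra $\cH_0\subset\cH$ spanned by the $T_w\varepsilon_\chi$ with $w\in W_0$ acts on $\bigoplus_\chi\bbZ[v]1_\chi$ by
$$\varepsilon_\chi1_\chi=1_\chi,\qquad T_w1_\chi=v^{\ell(w)+\ell_\chi(w)}1_{w\chi}.$$
The quadratic relations are immediate, and the braid relations hold because inversion sets add in reduced products. The \emph{spherical module} $\cM$ is the induced $\cH$-module. By \ref{bernstein}, $\cM[v^{-1}]=\bigoplus_\chi\bbZ[v^{\pm1}][\Lambda]1_\chi$, where $\theta_\lambda$ acts as $e^\lambda$, and
\begin{equation}\label{DL}
T_{r_\alpha}(f1_\chi)=\begin{cases}(c_\alpha\,r_\alpha(f)+d_\alpha f)1_\chi&\text{if }\alpha\in R_\chi,\\ v\,r_\alpha(f)1_{r_\alpha\chi}&\text{if }\alpha\notin R_\chi,\end{cases}
\qquad c_\alpha=\frac{1-\bfq e^{-\alpha}}{1-e^{-\alpha}},\quad d_\alpha=\frac{\bfq-1}{1-e^{-\alpha}}.
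\end{equation}
\end{Pt}

\begin{Lem}\label{spherical}
The module $\cM$ is faithful and has generic rank $|W_0|$ over $Z$. The algebra $\cH^\gamma$ becomes a matrix algebra of size $|W_0|$ over the fraction field of $Z^\gamma$. The same holds with $\bbZ[v]$ replaced by $\cO[v]$ or $k[v]$.
\end{Lem}

\begin{proof}
By (\ref{DL}), $T_w\varepsilon_\chi$ acts as a combination of the field automorphisms $y\leq w$, and the coefficient of $w$ is nonzero. Linear independence of automorphisms gives faithfulness. The ranks of $\cM[v^{-1}]$ and $\cH[v^{-1}]$ over $\cA[v^{-1}]$ are $1$ and $|W_0|$, and $\cA$ has generic rank $|W_0|$ over $Z$. The last assertions follow by counting dimensions.
\end{proof}

\subsection{Actions on the Bernstein subalgebra}

In this subsection only, we use the antidominant orientation of \cite{PS}. Define $\theta^-_\lambda$ like $\theta_\lambda$, starting from antidominant $\lambda$. By \cite{V16}, the elements
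$$E_-(t_\lambda w)\varepsilon_\chi=v^{\ell(t_\lambda w)-\ell(w)}\theta_\lambda^-T_w\varepsilon_\chi\qquad(w\in W_0)$$
form a $\bbZ[\bfq]$-basis of $\cH(\bfq)$. Those with $w=1$ span the subalgebra $\cA_-(\bfq)$. If $\alpha\in\Delta\setminus R_\chi$, then $T_{r_\alpha}\theta^-_\lambda\varepsilon_\chi=\theta^-_{r_\alpha\lambda}T_{r_\alpha}\varepsilon_\chi$.

\begin{Th}\label{criterion}
Let $\gamma=W_0\sigma$, and take coefficients in any integral domain. The regular representation of $\cA_-^\gamma(\bfq)$ extends to $\cH^\gamma(\bfq)$ if and only if for each $\alpha\in R\setminus R_\sigma$ there is $\lambda\in\Lambda$ with $\ell(t_\lambda)=\lan\lambda,\alpha^\vee\ran=1$.
\end{Th}

\begin{proof}
Suppose that it extends. The condition is invariant under $W_0$, so it suffices to treat $\alpha\in\Delta\setminus R_\chi$ for $\chi\in\gamma$. Put $r=r_\alpha$. The operator $T_r$ sends the vectors $\varepsilon_\chi$ and $\varepsilon_{r\chi}$ to $b\varepsilon_{r\chi}$ and $b'\varepsilon_\chi$ for some $b,b'$, and $r(b)b'=\bfq$. So $b$ and $b'$ are monomials. Up to units of the coefficient ring,
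$$b=\bfq^mE_-(t_\lambda),\qquad b'=\bfq^{m'}E_-(t_{-r\lambda}),\qquad m+m'+\ell(t_\lambda)=1,\quad m,m'\geq0.$$
If $\lan\mu,\alpha^\vee\ran>0$, then $\bfq E_-(t_\mu r)=E_-(t_\mu)T_r$. Hence $\bfq$ divides both $E_-(t_\mu)b$ and $E_-(t_\mu)b'$. In particular neither $b$ nor $b'$ is a unit, so $\ell(t_\lambda)=1$ and $m=0$. If $\lan\lambda,\alpha^\vee\ran\geq0$, we could choose $\mu$ in a closed chamber containing $\lambda$, and $E_-(t_\mu)E_-(t_\lambda)=E_-(t_{\mu+\lambda})$ would not be divisible by $\bfq$. Thus $-\lambda$ has the required property.

Conversely, the condition implies that every $\alpha\notin R_\sigma$ spans a component of type $A_1$. Let $J$ be the set of these simple roots, and choose $\lambda_\alpha$ as in the statement for $\alpha\in J$. Then $W_0=W_J\times W(R_\sigma)$. Evaluating the $\lambda_\alpha$ shows that $W_J$ acts simply transitively on $\gamma$. For $y\in W_J$, let $\lambda_y$ be the sum of the $\lambda_\alpha$ with $y\alpha<0$, so that $\ell(t_{\lambda_y}y)=0$. For $w\in W(R_\sigma)$ we have in $\cM$
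$$E_-(t_\lambda yw)1_\sigma=v^{\ell(t_\lambda yw)+\ell(w)}\theta^-_\lambda1_{y\sigma}.$$
The exponent lies in $\ell(t_{\lambda-\lambda_y})+2\mathbb N$, and equals $\ell(t_{\lambda-\lambda_y})$ for $w=1$. Therefore $\cH^\gamma(\bfq)1_\sigma$ is free over $\cA^\gamma_-(\bfq)$ on the generator $\sum_y\theta^-_{\lambda_y}1_{y\sigma}$.
\end{proof}

For $GL_2$, the module $\cH^\gamma(\bfq)1_\sigma$ is that of \cite[Theorem A]{PS}. The choice of $\sigma$ corresponds to the ordering of $\gamma$ made there.

\subsection{The spherical map}

Let $A$ be $\cO$ or $k$, and let $h\in\cH^\gamma\otimes_\bbZ A$. Its characteristic polynomial $P_h$ as a matrix (\ref{spherical}) has coefficients in $Z^\gamma\otimes A$. Indeed, they are integral over this ring, and the ring is normal, being the invariants of a finite group in a saturated monoid algebra. We may compute $P_h$ on $\cH[v^{-1}]\varepsilon_\sigma$, which is a free right module of rank $|W_0|$ over $\bbZ[v^{\pm1}][\Lambda]$. So $P_h$ is compatible with $\cO\to k$.

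\begin{Prop}\label{sphmap}
For each Satake parameter $x$ in the component $\gamma$, there is a unique semisimple $\cH_k^\gamma$-module $\Sph(x)$ with characteristic polynomials $P_h(x)$. Moreover:
\begin{itemize}
\item[(i)] If an integral pair $(\sigma,s)$ lifts $x$, then $\Sph(x)$ is the reduction of the principal series $\cH_\bbK\otimes_{\cA_\bbK}(\sigma,s)$.
\item[(ii)] Let $\cN$ be a finitely generated $\cH^\gamma\otimes_\bbZ k$-module of generic rank $|W_0|$ over the center. Its fibre at $x$ has a quotient with semisimplification $\Sph(x)$. This quotient is the whole fibre if $\cN$ is locally free at $x$.
\end{itemize}
\end{Prop}

\begin{proof}
Uniqueness is the Brauer-Nesbitt theorem. For (ii), choose a $k[[z]]$-point of the center which passes through $x$ and lies generically in the locus where $\cN$ is locally free. Pull back $\cN$, divide by the torsion, and reduce modulo $z$. The result is a quotient of the fibre and has the characteristic polynomials $P_h(x)$. Taking $\cN=\cM^\gamma\otimes k$ proves existence. For (i), the principal series is a fibre of $\cH[v^{-1}]\varepsilon_\sigma$, so its reduction has the same polynomials.
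\end{proof}

\section{$K$-theory of the dual Springer fibres}

We recall the construction of \cite{KL87,CG97}, in a form which allows disconnected centralizers. Varieties are over $\bbC$ in this section.

\subsection{The action of the Hecke algebra}

\begin{Pt}
Let $\hB$ be the Borel subgroup with roots $-R^+$, and $\cB=\hG/\hB$. Fix $\gamma=W_0\sigma$. Let $H$ be the centralizer of $\sigma$ and $\bbH=H\times\mathbb G_m$, where $v\in\mathbb G_m$ acts on $\hg$ by $v^2$. Put
$$X=\{(B,m):\ B\in\cB^\sigma,\ m\in(\Lie B)^\sigma\text{ nilpotent}\},\qquad\St=X\times_{\hg}X.$$
Send $g\hB\in\cB^\sigma$ to the image of $g^{-1}\sigma g$ in $\hT$. The fibres of this map $\cB^\sigma\to\gamma$ are the $H$-orbits, and the stabilizers are Borel subgroups of $H^\circ$. Hence $X=\coprod_{\chi\in\gamma}X_\chi$ and $K^\bbH(X)=\cM^\gamma[v^{-1}]$. Here $e^\lambda1_\chi$ is the line bundle on $X_\chi$ induced by the character $\lambda$ of $\hB$.

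For $w\in W_0$, let $\St_{\chi,w}\subset\St$ be the locus where the first point lies in $X_\chi$ and the two Borel subgroups are in relative position $w$. It is a vector bundle over an $H$-orbit.
\end{Pt}

\begin{Prop}
There is a homomorphism from $\cH^\gamma[v^{-1}]$ to the convolution ring $K^\bbH(\St)$ which sends $\varepsilon_\chi\theta_\lambda$ to the line bundle $\lambda$ on the diagonal of $X_\chi$, and, for $\alpha\in\Delta$,
$$\varepsilon_\chi T_{r_\alpha}\longmapsto\begin{cases}\bfq\,[\cO_{\St_{\chi,1}\cup\St_{\chi,r_\alpha}}]&\text{if }\alpha\in R_\chi,\\ v\,[\cO_{\St_{\chi,r_\alpha}}]&\text{if }\alpha\notin R_\chi.\end{cases}$$
The subvarieties are closed and carry their reduced structure.
\end{Prop}

\begin{proof}
The group $K^\bbH(\St)$ is spanned by the classes $v^me^\lambda[\cO_{\overline{\St}_{\chi,w}}]$. By the Lefschetz formula, such a class acts on $K^\bbH(X)$ as a combination of the $y\leq w$, with nonzero coefficient of $w$. So $K^\bbH(\St)$ acts faithfully, and it suffices to recover (\ref{DL}).

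If $\alpha\notin R_\chi$, then $\St_{\chi,r_\alpha}$ is the graph of an isomorphism, which acts by $r_\alpha$. Let $\alpha\in R_\chi$. The computation takes place in $SL_2$, where the tangent weights of $X$ at the base point are $e^\alpha$ and $\bfq e^{-\alpha}$. At the fixed point $(1,r_\alpha)$ the subvariety is smooth, with tangent weights $e^{\pm\alpha}$. Near $(1,1)$ it is the hypersurface $az=0$, of weight $\bfq^{-1}$, in a space with tangent weights $e^\alpha,\bfq e^{-\alpha},e^\alpha$. The coefficients of $r_\alpha$ and of $1$ are therefore
$$\bfq\,\frac{1-\bfq^{-1}e^\alpha}{1-e^\alpha}=c_\alpha\qquad\text{and}\qquad\bfq\,\frac{1-\bfq^{-1}}{1-e^{-\alpha}}=d_\alpha.\qedhere$$
\end{proof}

\subsection{Standard modules}

\begin{Pt}\label{standard}
Let $a=(s,v)\in H^\circ\times\mathbb G_m$ be semisimple, and let $n\in\hg^\sigma$ be nilpotent with $\Ad(s)n=v^{-2}n$. The fibre $\cB_n^\sigma$ of $X$ over $n$ is a disjoint union of Springer fibres of $H^\circ$. Let $A\subset\bbH$ be the closed subgroup generated by $a$ and by a torus which commutes with $a$ and fixes $n$. We use the following fact from \cite[\S\S4--5]{KL87}, \cite[\S6.2]{CG97}: the module $K^A(\cB_n^\sigma)_\bbC$ is finite projective over $\bbC[A]$, and its fibre at $(s',v')\in aA^\circ$ is $H_*(\cB_n^{\sigma,s'},\bbC)$.

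Convolution makes the fibre at $a$ a module $M(\sigma,s,n)$ over the specialization of $\cH$ at $v$. The component group $\Gamma$ of the common centralizer of $\sigma,s,n$ acts on it. For a representation $\rho$ of $\Gamma$, the \emph{standard module} is
$$M(\sigma,s,n,\rho)=\Hom_\Gamma(\rho,M(\sigma,s,n)).$$
The Borel subgroups $g\hB g^{-1}$ for which $g^{-1}(\sigma,s)g$ has a given image in $\hT\times\hT$ contribute the generalized $\cA$-weight space for that image. In this normalization, a regular nilpotent element gives $T_{r_\alpha}=\bfq$. We write $M_J$ for the standard modules of $\hM_J$.
\end{Pt}

\begin{Lem}\label{parabolic}
Let $P$ be a parabolic subgroup of type $J$ with $\sigma,s\in P$ and $n\in\Lie P$. Let $\sigma',s',n'$ be their images in the Levi quotient, identified with $\hM_J$. Then the direct image $M_J(\sigma',s',n')\to M(\sigma,s,n)$ along the inclusion of the Borel subgroups contained in $P$ is $\cH_J$-linear.
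\end{Lem}

\begin{proof}
Let $Y$ be the smooth variety of pairs $(P',m)$, where $P'\ni\sigma$ has type $J$ and $m\in(\Lie P')^\sigma$. The generators of $\cH_J$ are supported on $X\times_YX$. So they act on the $K$-group of the fibre of $X\to Y$ over $(P,n)$, compatibly with its inclusion in $\cB_n^\sigma$. Over the orbit of $P$, the map $X/H\to Y/H$ is the pull-back of the Springer map of the Levi quotient along the smooth morphism
$$(\Lie P)^\sigma/P^\sigma\longrightarrow(\Lie\hM_J)^{\sigma'}/\hM_J^{\sigma'}.$$
The generators are the pull-backs of those of $\hM_J$. The lemma follows by base change.
\end{proof}

\section{Integral Hecke modules}

In this section $v=\sqrt q$, and $(\sigma,s)\in\bbT^\vee\times\hT(\bbK)$ is integral.

\subsection{The Hodge-Newton decomposition}

\begin{Pt}\label{newton}
Define $\nu\in\Hom(\Lambda,\mathbb Q)$ by $\lan\lambda,\nu\ran=-\val\lambda(s)$. Integrality means that $\lan\lambda,\nu\ran\leq\max_w\lan\lambda,w\rho^\vee\ran$ for all $\lambda$, that is, $\nu$ lies in the convex hull of $W_0\rho^\vee$. After conjugating $(\sigma,s)$, we may and do assume that $\nu$ lies in the relative interior of the face with vertices $W_J\rho^\vee$, for some $J$. Equality then holds exactly for the dominant $\lambda\in\Lambda_J$.

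Put $s_J=s\cdot\eta_\emptyset(v)$. The reduction of $(\sigma,s)$ is $x=(J,\sigma,\zeta)$, where $\zeta(\lambda)$ is the reduction of the unit $\lambda(s_J)$. For $\cH_J$, the pair $(\sigma,s_J)$ is integral and corresponds to an interior point of the convex hull of $W_J\rho_J^\vee$. So the reduction of an $\cH_{J,\bbK}$-module with parameter $(\sigma,s_J)$ has only supersingular constituents. These are of the form $\tau((\chi,D),\psi)$ with $\chi\in W_J\sigma$ and $\psi|_{\Lambda_J}=\zeta$. Finally, set
$$\Theta=\{\beta\in R_\sigma\setminus R_J:\ \beta(s)=q^{-1}\}.$$
\end{Pt}

\begin{Lem}\label{HN}
The centralizer of $s$ in $\hG$ is contained in $\hM_J$. One has $\Theta\subset\Delta(x)$, and $\beta(s_J)=1$ for $\beta\in\Theta$.
\end{Lem}

\begin{proof}
An element of $W_0$ fixing $s$ fixes $\nu$. It therefore stabilizes the face and lies in $W_J$. Write $\nu=\sum_{w\in W_J}a_w\,w^{-1}\rho^\vee$ with all $a_w>0$ and $\sum a_w=1$. For $\beta\notin R_J$, the number $\lan\beta,\nu\ran$ is an average of the heights of the roots $w\beta$, and these heights are nonzero integers of the same sign. So $\beta(s)\neq1$, which completes the proof of the first assertion.

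If $\beta\in\Theta$, the average is $1$, so all the roots $w\beta$ have height $1$. Thus $\beta$ is simple and orthogonal to $J$. Then $\beta(s_J)=q\beta(s)=1$.
\end{proof}

\subsection{Reduction to a Levi subgroup}

\begin{Pt}
Let $V$ be an $\cH_\bbK$-module with parameter $(\sigma,s)$. For $u\in W_0$, let $V_u$ be the sum of its generalized weight spaces for $uW_J(\sigma,s)$. By \ref{HN}, $V=\bigoplus_{u\in W_0/W_J}V_u$.

For $Q\subset\Theta$, the element $w_Q$ commutes with $W_J$ and fixes $\sigma$ and $s_J$. So $V_{w_Q}$ is stable under $\cH_J$. Let $V^Q$ be this $\cH_J$-module, with the action of $\theta_\lambda$ multiplied by $v^{\lan\lambda,\eta_Q\ran}$. It has parameter $(\sigma,s_J)$.
\end{Pt}

\begin{Lem}\label{injective}
The class of $V$ in the Grothendieck group is determined by the classes of the $V^Q$ for $Q\subset\Theta$. The same holds for virtual modules.
\end{Lem}

\begin{proof}
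Let $\alpha\in\Delta$ with $u^{-1}\alpha\notin R_J$. By \ref{HN}, $1-\theta_{-\alpha}$ is invertible on $V_u$. The intertwiner $T_{r_\alpha}-e_\alpha d_\alpha$ exchanges $V_u$ and $V_{r_\alpha u}$, and its square is $e_\alpha c_\alpha c_{-\alpha}+(1-e_\alpha)q$. It is thus invertible unless $u^{-1}\alpha\in\pm\Theta$. If $u^{-1}\alpha\in R_J$, then $V_u=V_{r_\alpha u}$.

The chambers on prescribed sides of the walls of $\Theta$ form a convex set, so they are connected by galleries which cross none of these walls. Hence $\dim V_u=\dim V^Q$, where $Q=\{\beta\in\Theta:u\beta<0\}$. In particular, every simple module $V$ has some $V^Q\neq0$.

Let $\cH'$ be the quotient of $\cH_\bbK$ by the central character, and let $e\in\cH'$ be the idempotent, in the image of $\cA_\bbK$, which projects onto the weights $w_QW_J(\sigma,s)$. Filter $\cH_\bbK$ by the Bruhat order. The graded piece of index $w$ is the $\cA_\bbK$-bimodule $\cA_\bbK$ twisted by $w$. It contributes to $e\cH'e$ only if $w$ stabilizes the coset $w_QW_J$, that is, if $w\in W_J$. So $e\cH'e$ is the image of $\cH_J$.

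Consequently, for simple $V$, the module $V^Q$ is zero or simple, and it determines $V$ when it is nonzero. This gives the required linear independence.
\end{proof}

\begin{Prop}\label{levi}
Let $U$ be a simple $\cH_{J,\bbK}$-module with parameter $(\sigma,s_J)$, and let $Q,Q'\subset\Theta$. Then $I_{Q'}(U)^Q$ is isomorphic to $U$ if $Q'\subset Q$, and is zero otherwise. Consequently, for any $V$,
$$[V]=\sum_{Q\subset\Theta}I_Q(U_Q),\qquad\text{where the virtual modules $U_Q$ are defined by}\quad\sum_{Q'\subset Q}U_{Q'}=[V^Q].$$
\end{Prop}

\begin{proof}
For $\beta\in\Theta$, the central elements $e_\beta$ and $\theta_\beta=T_{t_\beta}$ of $\cH_J$ act as $1$ on $U$, so $I_{Q'}(U)$ is defined. By (\ref{IQ}), it has an $\cA$-stable filtration with graded pieces $T_y\otimes U$, where $y$ runs over the minimal representatives of $W_0/W_{J\cup Q'}$. The piece of index $y$ has its weights in $yw_{Q'}W_J(\sigma,s)$.

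The coset $w_QW_J$ can only arise from $y=w_Qw_{Q'}$, and this element is a minimal representative exactly when $Q'\subset Q$. In that case $y\in W_Q$. The elements $T_{y'}$ with $y'\in W_Q$ commute with the $T_{r_\alpha}$ for $\alpha\in J$, so the piece $T_y\otimes U$ is an $\cH_J$-subquotient. On it, $\theta_\lambda$ acts as $\theta_{y^{-1}\lambda}$ does on $U$, multiplied by $v^{-\lan\lambda,y\eta_{Q'}\ran}$. Now $y\eta_{Q'}=\eta_Q$ and $y^{-1}\lambda-\lambda\in\bbZ\Theta$. This proves the first assertion. The second follows from \ref{injective}.
\end{proof}

\section{The theory at $\bfq=0$}

\subsection{Parahoric idempotents}

\begin{Def}\label{Xi}
Fix $J$. For a finite type $(\chi,D)$, consider the idempotent
$$e_{\chi,D}=\Big(\sum_{w\in W_D}\bfq^{\ell_J(w)}\Big)^{-1}\sum_{w\in W_D}T_w\varepsilon_\chi.$$
It is defined in $\cH_{J,k}$, in $\cH_{J,\cO}$, and over $\bbC$ for every real $v>0$. At $v=1$ it projects onto the $W_D$-invariants in the image of $\varepsilon_\chi$. For a finite dimensional module $U$ and a finite type $\delta=(\chi,D)$, define the virtual representation of $\Omega_\delta$
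$$\Xi_\delta(U)=\sum_{i\geq0}(-1)^i\Big[\bigoplus_{D'}e_{\chi,D'}U\otimes\textstyle\bigwedge^i\bbZ^{D'\setminus D}\Big].$$
The direct sum is over the finite types $(\chi,D')$ with $D'\supset D$ and $|D'\setminus D|=i$. An element $\omega\in\Omega_\delta$ acts by $T_\omega$ on $U$ and by permuting the nodes.
\end{Def}

\begin{Lem}\label{mobius}\leavevmode
\begin{itemize}
\item[(i)] The map $\Xi_\delta$ is additive and commutes with reduction.
\item[(ii)] It is constant on a continuous family of complex modules over the interval $1\leq v\leq\sqrt q$, provided that $\Lambda_J$ acts by a fixed character.
\item[(iii)] Let $N=\bigoplus N_{\delta'}$ be a representation of $\Omega_J$, graded compatibly by the finite types. Suppose that there are isomorphisms $e_{\chi,D'}U\simeq\bigoplus_{D''\supset D'}N_{(\chi,D'')}$, for all finite types $(\chi,D')$, which are compatible with $\Omega_J$. Then $\Xi_\delta(U)=[N_\delta]$.
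\item[(iv)] If $U$ is an $\cH_{J,k}$-module with supersingular constituents and $\delta$ is supersingular, then $[U:\tau(\delta,\psi)]=[\Xi_\delta(U):\psi]$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (i) holds because the idempotents are defined over $\cO$. In (ii), their images are vector bundles on the interval, and a representation of $\Omega_\delta$ with a fixed character on the finite index subgroup $\Lambda_J$ is rigid.

In (iii), the $i$-th term of $\Xi_\delta(U)$ is $\bigoplus_{D''\supset D}N_{(\chi,D'')}\otimes\bigwedge^i\bbZ^{D''\setminus D}$. Exterior multiplication by the sum of the basis vectors turns these terms into a complex of $\Omega_\delta$-modules. Its summand of index $D''$ is exact unless $D''=D$.

For (iv) we may assume that $U$ is simple. Then $U$ is the sum of its eigenspaces for supersingular types. The value of $e_{\chi,D'}$ on the character $(\chi'',D'')$ is $1$ if $\chi''=\chi$ and $D''\supset D'$, and is $0$ otherwise. So (iii) applies with $N=U$.
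\end{proof}

\subsection{The decomposition numbers}

Let $(\sigma,s)$ be integral and normalized as in \ref{newton}, with reduction $x$.

\begin{Th}\label{decomp}
Let $V$ be an $\cH_\bbK$-module with parameter $(\sigma,s)$. Every constituent of $\overline V$ is of the form $L(x,Q,\delta,\psi)$, and
$$[\overline V:L(x,Q,\delta,\psi)]=[\overline{\Xi_\delta(V^{Q\cap\Theta})}:\psi].$$
\end{Th}

\begin{proof}
By \ref{levi} and \ref{induction}, we have $\overline V=\sum_{Q'\subset\Theta}I_{Q'}(\overline{U_{Q'}})$. By \ref{newton}, the constituents of $\overline{U_{Q'}}$ are supersingular and belong to $x$. So \ref{abe} shows that only the modules $L(x,Q,\delta,\psi)$ occur, with multiplicity
$$\sum_{Q'\subset Q\cap\Theta}[\overline{U_{Q'}}:\tau(\delta,\psi)]=[\overline{V^{Q\cap\Theta}}:\tau(\delta,\psi)].$$
Now apply \ref{mobius}(i) and (iv).
\end{proof}

\begin{Pt}\label{springer}
Let $M(\sigma,s,n,\rho)$ be a standard module at $v=\sqrt q$. By the definition of $\Theta$,
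$$n=n_J+\sum_{\alpha\in Q(n)}n_\alpha,\qquad n_J\in\Lie\hM_J,\quad Q(n)\subset\Theta,\quad0\neq n_\alpha\in\hg_\alpha.$$
Let $C$ be a Levi factor of the centralizer of $(\sigma,s,n)$, so that $\pi_0(C)=\Gamma$. By \ref{HN}, $C$ lies in $\hM_J$. It therefore centralizes $s_J$ and $n_J$.

The subgroup of $\hM_J^\sigma\times\mathbb G_m$ generated by $C$ and $(s_J,\sqrt q)$ has reductive closure and fixes $n_J$. By the theorems of Jacobson-Morozov and Mostow (cf. \cite[\S2]{KL87}), there is an $\mathfrak{sl}_2$-triple through $n_J$ in $(\Lie\hM_J)^\sigma$, with cocharacter $\phi$, which is centralized by $C$ and by $s_0=s_J\phi(\sqrt q)$. We define
$$\Spr=\Hom_\Gamma\big(\rho,M_J(\sigma,s_0,n_J)\big)\qquad\text{at }v=1.$$
This is a representation of $\bbT\rtimes(\Lambda\rtimes W_J)$ in the homology of the variety of Borel subgroups of $\hM_J$ which contain $\sigma$, $s_0$ and $\exp n_J$. For $\sigma=1$, it is the affine extension of the Springer representation studied by Kato \cite{K83}.
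\end{Pt}

\begin{Th}\label{KLmult}
One has
$$[\overline{M(\sigma,s,n,\rho)}:L(x,Q,\delta,\psi)]=\begin{cases}[\overline{\Xi_\delta(\Spr)}:\psi]&\text{if }Q\supset Q(n),\\0&\text{otherwise.}\end{cases}$$
\end{Th}

\begin{proof}
Put $V=M(\sigma,s,n)$. Let $Q\subset\Theta$, and let $P$ be the parabolic subgroup with roots $w_Q(-R^+\cup R_J)$. Any Borel subgroup containing $\sigma$ and $s$ is conjugate, under their connected centralizer, to one containing $\hT$. This centralizer lies in $\hM_J$. So by \ref{standard}, $V_{w_Q}$ is the homology of the open and closed part of $\cB_n^{\sigma,s}$ formed by the Borel subgroups contained in $P$.

For $\alpha\in\Theta$, we have $\hg_\alpha\subset\Lie P$ if and only if $\alpha\in Q$. Thus $V^Q=0$ unless $Q\supset Q(n)$. Suppose that $Q\supset Q(n)$. The Levi quotient of $P$ is identified with $\hM_J$ by a lift of $w_Q$ which centralizes the derived group of $\hM_J$. The image of $(\sigma,s,n)$ is then $(\sigma,s_J\eta_Q(v)^{-1},n_J)$, and the elements of $C$ are changed by central elements only. By \ref{parabolic},
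$$V^Q\simeq M_J(\sigma,s_J,n_J),$$
compatibly with $\Gamma$.

By \ref{standard}, the modules $M_J(\sigma,s_0\phi(v)^{-1},n_J)$ form a vector bundle over the $v$-line, with an action of $\Gamma$. Since $\phi$ takes values in the derived group, $\lambda\in\Lambda_J$ acts on each of them by $\lambda(s_0)$. So \ref{mobius}(ii) gives $\Xi_\delta(\Hom_\Gamma(\rho,V^Q))=\Xi_\delta(\Spr)$. We conclude by \ref{decomp}.
\end{proof}

\begin{Pt}
For induced modules the signs can be removed. Let $I\subset J$ contain no connected component of $J$, and let $\sigma\in\bbT^\vee$ and $s_0\in\hT(\bbK)$ be killed by the roots in $I$. Let $U_v$ be the $\cH_J$-module induced from the character
$$\varepsilon_\sigma\mapsto1,\qquad T_{r_\alpha}\mapsto v^2\ \ (\alpha\in I),\qquad\theta_\lambda\mapsto v^{\lan\lambda,2\rho_I^\vee\ran}\lambda(s_0)$$
of its subalgebra $\cH_I$. The module $U_1$ is induced from a character of a subgroup, so it is a sum of lines $U_{1,w}$ indexed by $w\in W_J/W_I$. Put
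$$\delta_I(w)=\big(w\sigma,\ \{r\in S_{w\sigma}:\ w^{-1}\alpha_r\in R^+\cup R_I\}\big).$$
\end{Pt}

\begin{Prop}\label{induced}
For every finite type $\delta$, one has $\Xi_\delta(U_{\sqrt q})=\big[\bigoplus_{\delta_I(w)=\delta}U_{1,w}\big]$.
\end{Prop}

\begin{proof}
By \ref{mobius}(ii) we may take $v=1$. Choose a dominant vector $\xi$ whose stabilizer in $W_J$ is $W_I$. The condition on $r$ in the definition of $\delta_I(w)$ reads $\lan w\xi,\alpha_r^\vee\ran\geq0$. On each component of $S_J^\aff$, the coroots $\alpha_r^\vee$ satisfy a linear relation with positive coefficients, and $\xi$ is not orthogonal to the component. Hence $\delta_I(w)$ is finite. The map $\delta_I$ is $\Omega_J$-equivariant.

Let $(\chi,D')$ be a finite type. The group $W_{D'}$ acts faithfully through its linear part, as a reflection group with simple roots $(\alpha_r)_{r\in D'}$, and it fixes $\chi$. The stabilizer of the line $U_{1,w}$ is the stabilizer of $w\xi$. It is generated by reflections with roots in $wR_I$, which act trivially on the line because $R_I$ kills $s_0$.

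So each $W_{D'}$-orbit of lines in $\varepsilon_\chi U_1$ contributes one invariant line. Each orbit contains exactly one $w$ for which $w\xi$ is dominant for $D'$. Therefore $e_{\chi,D'}$ maps the sum of the lines of type $(\chi,D'')$ with $D''\supset D'$ isomorphically onto $e_{\chi,D'}U_1$. Apply \ref{mobius}(iii).
\end{proof}

\subsection{The mod $p$ spherical map}

Let $x=(J,\sigma,\zeta)$ be a Satake parameter, and write $\delta(w)=\delta_\emptyset(w)$.

\begin{Th}\label{mult}
The simple $\cH_k$-modules with central character $x$ are the $L(x,Q,\delta,\psi)$, and
$$[\Sph(x):L(x,Q,\delta,\psi)]=\frac{\#\{w\in W_J:\delta(w)=\delta\}}{\#\Hom(\Omega_\delta/\Lambda_J,k^\times)}>0.$$
\end{Th}

\begin{proof}
Extend $\zeta$ to $\Lambda$ and lift it to $s_J\in\hT(\cO)$. Then $s=s_J\eta_\emptyset(\sqrt q)^{-1}$ gives an integral lift of $x$, normalized as in \ref{newton}. Its principal series is $V=I_\emptyset(U_{\sqrt q})$, where $U_v$ is defined by $I=\emptyset$ and $s_0=s_J$. By \ref{levi}, $[V^Q]=[U_{\sqrt q}]$ for every $Q\subset\Theta$. By \ref{sphmap}, \ref{decomp} and \ref{induced}, the multiplicity is that of $\psi$ in the reduction of $\bigoplus_{\delta(w)=\delta}U_{1,w}$.

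The group $\Omega_\delta/\Lambda_J$ permutes these lines freely. So their sum reduces to $\#\{w:\delta(w)=\delta\}/[\Omega_\delta:\Lambda_J]$ copies of the representation of $\Omega_\delta$ induced from $\zeta$. In this induced representation, all extensions of $\zeta$ occur equally often. The formula follows.

Let $\delta=(\chi,D)$ be supersingular with $\chi\in W_J\sigma$. The linear relations among the $\alpha_r^\vee$ are spanned by one positive relation for each component of $S_J^\aff$. Hence the vectors $\alpha_r^\vee$ ($r\in D$) and $-\alpha_r^\vee$ ($r\in S_\chi\setminus D$) lie in an open half space. The corresponding roots thus lie in a positive system of $R_J\cap R_\chi$. The Weyl group of this root system fixes $\chi$ and is transitive on positive systems. So $\delta=\delta(w)$ for some $w$, and the multiplicity is positive.

In particular $L(x,Q,\delta,\psi)$ has central character $x$. The first assertion now follows from \ref{abe}.
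\end{proof}

\begin{Cor}\label{simple}
The module $\Sph(x)$ is simple if and only if $\Delta(x)=\emptyset$, the roots in $J$ are pairwise orthogonal, and $\Lambda\to\bbZ^J$ is surjective. Hence the spherical map is a bijection onto the simple $\cH_k^\gamma$-modules if and only if $R$ is a sum of systems of type $A_1$, the center of $\bfG$ is connected, and $|\gamma|=|W_0|$.
\end{Cor}

\begin{proof}
By the preceding proof, $\Sph(x)$ is simple exactly when $\Delta(x)=\emptyset$, the map $w\mapsto\delta(w)$ is injective, and $\Omega_J$ is transitive on $W_J$. Transitivity means that $\Omega_J/\Lambda_J\simeq W_J$. It forces $W_J$ to be abelian, so that the roots in $J$ are orthogonal. In that case $\Omega_J/\Lambda_J$ is the image of $\Lambda$ in $(\bbZ/2)^J$, and the image of $\Lambda$ in $\bbZ^J$ contains $2\bbZ^J$. So transitivity is equivalent to the last two conditions.

These conditions imply injectivity. Suppose that $\delta(w)=\delta(w')$ and that $r_\alpha$ is a factor of $w^{-1}w'$. Evaluating $w\sigma=w'\sigma$ on an element of $\Lambda$ dual to $\alpha^\vee$ gives $\alpha(\sigma)=1$. But then $r_\alpha$ belongs to exactly one of the two sets of nodes, a contradiction.

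For the last assertion, take $J=\Delta$ to obtain the first two conditions. Given these, $\Delta(x)$ is empty on the whole component if and only if $R_\sigma=\emptyset$, which means $|\gamma|=|W_0|$.
\end{proof}

\begin{Prop}\label{fibres}
If $\bfG$ has connected center, the fibre of $\cM$ at $x$ has semisimplification $\Sph(x)^{\oplus b(x)}$.
\end{Prop}

\begin{proof}
At $v=0$ all the $T_{r_\alpha}$ kill $1_\chi$. So $\cM_k=\bigoplus_\chi\cN_\chi$, where $\cN_\chi$ has the basis $T_w1_\chi$, with $w$ minimal in $wW_0$. The orbit sums $z_\lambda=\sum_{\mu\in W_0\lambda}E(\mu)$ span a central subalgebra $Z^\circ\simeq k[\Lambda^+]$.

We first check that $\cN_\chi$ is free of rank $|W_0|$ over $Z^\circ$; this is a form of a result of Kohlhaase \cite{Ko}. By hypothesis, $\Lambda$ contains fundamental weights. Each minimal $w$ is uniquely a reduced product $w_1t_{-\lambda}$, where $\lambda$ is a sum of fundamental weights and $w_1^{-1}$ maps the base alcove into the box $0<\lan\cdot,\alpha^\vee\ran<1$, $\alpha\in\Delta$. Modulo $\Lambda_\Delta$ there are $|W_0|$ such elements $w_1$. Since $T_{t_\mu}1_\chi=0$ unless $\mu$ is antidominant, $z_{-\lambda}T_{w_1}1_\chi$ equals $T_w1_\chi$ up to shorter terms. This proves freeness.

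Above a general point of $\Spec Z^\circ$, all Satake parameters have $J=\Delta(x)=\emptyset$. So the general fibre of $\cN_\chi$ is one of the simple modules $\Sph(x)$. Hence $Z_k$ acts on $\cN_\chi$ by scalar matrices, and $\cN_\chi$ is a vector bundle on one irreducible component of $\Spec Z_k$. By density, its characteristic polynomials are the $P_h$ at all points of that component.

The support of $\cM_k$ is all of $\Spec Z_k$, because $\cM\otimes_\bbZ k$ is finite and faithful over the center. By \ref{branches}, each component therefore carries exactly one $\cN_\chi$. The result follows.
\end{proof}

\begin{Ex}
For $GL_2$ and $J=\emptyset$, put $z_1=\zeta(1,0)$ and $z_2=\zeta(1,1)$. Then $\Delta(x)\neq\emptyset$ means that $|\gamma|=1$ and $z_2=z_1^2$. For $J=\Delta$ the module $\Sph(x)$ is simple, and $(b(x),i(x))$ is $(2,1)$ or $(1,2)$ according as $|\gamma|=2$ or $|\gamma|=1$. This recovers \cite[Theorem E]{PS}.
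\end{Ex}

\begin{Ex}
Let $\bfG=GL_m$, $\sigma=1$ and $J=\Delta$. Let $I$ have blocks of sizes $\mu_l\leq\dots\leq\mu_1$, with $l\geq2$. Up to semisimplification, $U_{\sqrt q}$ is a standard module whose nilpotent element has Jordan type $\mu$ \cite[\S6]{KL87}. The cosets $W_0/W_I$ are the words $(a_i)_{i\in\bbZ/m}$ in which the letter $j$ occurs $\mu_j$ times. The type of a word is $D=\{i:a_i\geq a_{i+1}\}$.

For $m=4$ and $p\neq2$, there are five simple modules at a supersingular point. Three have dimension $4$: the modules $L_j$, $j=1,2,3$, for which $D$ consists of $j$ consecutive nodes. The two others, $L_\pm$, have dimension $2$ and correspond to two opposite nodes. At such a point, \ref{decomp} and \ref{induced} give the following reductions.
$$\begin{array}{c|l}
\mu&\overline{U_{\sqrt q}}\\\hline
(3,1)&L_3\\
(2,2)&L_3+L_+\ \text{ or }\ L_3+L_-,\ \text{ according to }s_0\\
(2,1,1)&L_3+L_2+L_++L_-\\
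(1,1,1,1)&L_3+2L_2+2L_++2L_-+L_1=\Sph(x)
\end{array}$$
\end{Ex}

\end{document}
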